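\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\fb}{\overline{f}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Loosely Bernoulli Gaussian systems and the Dini condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how regular the spectral measure of a zero-entropy loosely Bernoulli Gaussian system can be. If the modulus of continuity of the measure satisfies the Dini condition, the system is disjoint from every zero-entropy loosely Bernoulli transformation. For every modulus of logarithmic type failing that condition, we construct a zero-entropy loosely Bernoulli Gaussian system that obeys it. As a consequence, a Gaussian system with correlations $O((\log\log n)^{-1-\epsilon})$ is loosely Bernoulli only if it is Bernoulli.
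\end{abstract}

\section{Introduction}

Inducing on a set of positive measure discards part of each orbit but keeps the order of what remains. Two ergodic automorphisms that become isomorphic after inducing are called \textit{Kakutani equivalent}. The theory of this relation, due to Feldman \cite{Fel}, Katok \cite{Kat} and Ornstein, Rudolph and Weiss \cite{ORW}, is built around the \textit{loosely Bernoulli} (LB) systems, which make up the classes of the Bernoulli shifts and of the irrational rotations. We call the LB systems of zero entropy \textit{loosely Kronecker}. They include the systems of local rank one \cite{Fer} and the horocycle maps \cite{Rat}, so they can be mixing and can have Lebesgue spectrum.

A Gaussian system $T_\sigma$ is determined by a measure $\sigma$ on the circle. Ergodicity, mixing, entropy and the Bernoulli property can all be read from $\sigma$. De la Rue \cite{dlR96} discovered that, in zero entropy, loose-Bernoullicity holds for some $\sigma$ and fails for others. This leaves the problem of recognizing it from the spectral measure.

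In this work we find the exact threshold in terms of the regularity of $\sigma$. Let $\omega_\sigma(r)$ be the largest mass of an arc of length $r$. We prove that if
\begin{equation}\label{eq:dini}
\int_0^1 \omega_\sigma(r)\,\frac{dr}{r}<\infty,
\end{equation}
then $T_\sigma$ is disjoint from every loosely Kronecker system (Theorem \ref{thm:disjoint}). Conversely, for every gauge $h$ of logarithmic type with $\int_0^1 h(r)\,dr/r=\infty$, there is a loosely Kronecker $T_\sigma$ with $\omega_\sigma=O(h)$ (Theorem \ref{thm:existence}). For example, the bound
\[
\omega_\sigma(r)=O\left(\frac{1}{\log(1/r)\,(\log\log(1/r))^{a}}\right)\qquad (r\to0)
\]
is satisfied by some loosely Kronecker Gaussian system if and only if $a\le1$.

It follows that $T_\sigma$ is LB if and only if it is Bernoulli whenever $\sigma$ has positive local dimension almost everywhere, and also whenever $\widehat\sigma(n)=O((\log\log n)^{-1-\epsilon})$ (Corollary \ref{cor:mixing}). We do not characterize loose-Bernoullicity among the measures beyond the threshold. In particular, we do not decide whether a loosely Kronecker Gaussian system can be mixing at a still slower rate.

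\subsection{Gaussian systems}

In \cite{dlR96} de la Rue constructed two Gaussian systems of zero entropy, one of which is LB and the other not. He later found a non-LB example whose spectral measure lives on a Kronecker set \cite{dlR98a}, and deduced that some spectral measures occur in no map induced by a rotation (see also \cite[Section 9]{KL}). Benhenda \cite{Ben} gave a smooth version of a Gaussian--Kronecker system, which can be taken non-LB.

These results concern individual constructions. We know of no earlier condition on the regularity of $\sigma$, or on the decay of correlations, that decides the question for singular measures. As for disjointness, Thouvenot \cite{Tho} proved that Gaussian systems are disjoint from simple systems.

\subsection{Small gains at many scales}

Ferenczi \cite{Fer} showed that a Rokhlin tower can be used to improve a matching found at a shorter time scale. Trujillo \cite{Tru} observed that the towers may shrink: it is enough that the gains they provide form a divergent series. He produced such towers from small, nearly periodic pieces of a system, with heights chosen so that their relative phases equidistribute. This is the idea on which the present work is based.

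Gaussian systems never have local rank one \cite{dlR98b}, and we replace the small towers by small groups of frequencies. At the time scale $L$, a time shift can adjust the phases of about $\log L$ frequencies. Under the bound $\omega_\sigma\le h$, these can carry a mass of about $h(1/L)\log L$. The scales are squared at each step, so the total mass that can be adjusted is comparable to $\int h(r)\,dr/r$. When this integral diverges, we iterate as in \cite{Tru}. The fact that repeated adjustments of phases also correct amplitudes (Lemma \ref{lem:gain}) is a counterpart of de la Rue's recovery of a planar Brownian path from angles \cite{dlR96}.

When the integral converges, we show that no matching can do better than this count suggests. For this we use Gaussian interpolation of smoothed maxima, as in Chatterjee's proof of the Sudakov--Fernique inequality \cite{Cha}, with one temperature for each scale, in the spirit of Guerra's bound for spin glasses \cite{Gue}.

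\subsection{Plan of the work}

Section \ref{sec:prelim} fixes notation and lists the known facts we use. In Section \ref{sec:criterion} we bound the correlation of a Gaussian process with all time changes of a given word (Proposition \ref{prop:main}), and derive the disjointness criterion and its consequences. Section \ref{sec:construction} contains the construction showing that the criterion is sharp. Three auxiliary lemmas are proved in the Appendix.

\section{Preliminaries}\label{sec:prelim}

We write $\T=\R/\Z$ and $e(x)=e^{2\pi i x}$. Intervals of times, such as $[0,N)$, consist of integers.

\subsection{Names and matchings}

A \textit{matching} of length $N$ is a strictly increasing map $\phi:M\to[0,N)$ defined on a set $M\subset[0,N)$. For two words $x,y$ of length $N$, let $\fb_N(x,y)$ be the minimum of $1-|M|/N$ over the matchings with $x_t=y_{\phi(t)}$ on $M$.

For complex sequences $x,y$ we also use
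\[
D_N(x,y)=\frac1N\min_{\phi}\Big(N-|M|+\sum_{t\in M}\min\{1,|x_t-y_{\phi(t)}|\}\Big).
\]
It has the following properties, where $x^{(a)}=(x_{t+a})_t$.
\begin{itemize}
\item[(D1)] $D_N(x,x)=0$. Replacing $x$ by $x'$ changes $D_N(x,y)$ by at most $\frac1N\sum_{0\le t<N}|x_t-x'_t|$, and likewise for $y$.
\item[(D2)] $D_{mN}(x,y)\le\frac1m\sum_{0\le i<m}D_N(x^{(iN)},y^{(iN)})$.
\item[(D3)] $D_N(x,y)\le D_N(x^{(a)},y^{(b)})+\max\{a,b\}/N$ for $a,b\ge0$.
\end{itemize}
The first two are immediate. For the third, take a matching of the shifted sequences and remove the pairs that involve a time $\ge N$. They form a final segment with at most $\max\{a,b\}$ elements.

\subsection{Loose-Bernoullicity}

Let $S$ be an ergodic automorphism of a Lebesgue space $(\Omega,\nu)$ and $\Pa$ a finite partition. Denote by $z^\Pa$ the $\Pa$-name of $z\in\Omega$, and put
\[
\Phi_N(\Pa)=\iint \fb_N(z^\Pa,w^\Pa)\,d\nu(z)\,d\nu(w).
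\]
Since $N\Phi_N(\Pa)$ is subadditive, $\Phi_N(\Pa)$ converges to its infimum. We use the following facts from \cite{ORW}.
\begin{itemize}
\item[(L1)] A zero-entropy $S$ is LB if and only if $\Phi_N(\Pa)\to0$ for every finite $\Pa$. It suffices to check this for a refining sequence of partitions whose translates together generate the $\sigma$-algebra.
\item[(L2)] Bernoulli systems are LB, and factors of LB systems are LB.
\end{itemize}

\subsection{Gaussian systems}

Let $\sigma$ be a finite, nonzero, symmetric measure on $\T$. The \textit{Gaussian system} $T_\sigma$ is the shift acting on the centred real Gaussian process $(X_t)_{t\in\Z}$ with
\[
\E X_tX_0=\widehat\sigma(t)=\int e(t\theta)\,d\sigma(\theta).
\]
We denote by $\Sigma_\ell$ the covariance matrix of $(X_0,\dots,X_{\ell-1})$ and by $\|\Sigma_\ell\|$ its operator norm.

The map $X_t\mapsto e(t\,\cdot)$ identifies the closed linear span of the process with the space of $p\in L^2(\sigma)$ such that $p(-\theta)=\overline{p(\theta)}$. If $Y_0$ corresponds to $p$, then $Y_t=Y_0\circ T_\sigma^t$ is a Gaussian process with spectral measure $|p|^2\sigma$. In particular, $T_{\sigma|_E}$ is a factor of $T_\sigma$ for every symmetric Borel set $E$ of positive measure.

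The system $T_\sigma$ is ergodic if and only if $\sigma$ has no atoms, and mixing if and only if $\widehat\sigma(n)\to0$ \cite{CFS}. It has zero entropy if $\sigma$ is singular \cite{dlR93}. If $\sigma$ is absolutely continuous, then $T_\sigma$ is a factor of an independent process, hence Bernoulli \cite{Orn}.

\subsection{Dini measures}

We call $\sigma$ a \textit{Dini measure} if it satisfies (\ref{eq:dini}). We call it \textit{countably Dini} if there are increasing symmetric Borel sets $E_n$, whose union has full measure, such that every $\sigma|_{E_n}$ is Dini. Such a measure has no atoms.

The \textit{lower local dimension} of $\sigma$ at $\theta$ is
\[
\liminf_{r\to0}\frac{\log\sigma([\theta-r,\theta+r])}{\log r}.
\]
The points where it is positive are covered by the increasing symmetric sets
\begin{equation}\label{eq:En}
E_n=\big\{\theta:\ \sigma([\theta-r,\theta+r])\le n r^{1/n}\text{ for all }0<r\le1\big\}.
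\end{equation}
The modulus of $\sigma|_{E_n}$ is at most $nr^{1/n}$, so this restriction is Dini.

\section{A disjointness criterion}\label{sec:criterion}

\subsection{Main Proposition}

A typical name of a loosely Kronecker system is close to a time change of one fixed word. We first describe a family of words that contains, up to a small error, all such time changes.

Fix an integer $L\ge2$ and a sequence $F:\Z\to[-1,1]$, and let $L_k=L^{2^k}$. For $a\in\Z$ define sets $\U_k(a)$ of words of length $L_k$ as follows.
\begin{itemize}
\item $\U_0(a)$ contains the single word $(F(a),\dots,F(a+L-1))$.
\item $\U_{k+1}(a)$ consists of all concatenations of $L_k$ words of length $L_k$, each of which is either identically zero or belongs to $\U_k(a')$ for some $a'\in[a,a+2L_{k+1})$.
\end{itemize}

The next estimate is uniform in the number of scales. Each scale contributes one term to a sum, and the Dini integral bounds that sum.

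\begin{prop}\label{prop:main}
Let $(Y_t)$ be a centred stationary real Gaussian process with spectral measure $\sigma$. Let $\varphi\in\R$ and $f(y)=\cos(y+\varphi)-\E\cos(Y_0+\varphi)$. Then, for all $L$, $F$, $n$ and $a$,
\[
\frac1{L_n}\,\E\max_{u\in\U_n(a)}\sum_{0\le t<L_n}u_tf(Y_t)\ \le\ 15\left(\int_0^{1/\sqrt L}\omega_\sigma(r)\,\frac{dr}r\right)^{1/2}.
\]
\end{prop}

\begin{proof}
Fix $\alpha>0$. A \textit{barrier of length $\ell$} is a smooth function $V(s,y)$ on $[0,1]\times\R^\ell$, bounded together with its derivatives, such that
\[
\mathcal LV:=\partial_sV+\tfrac12\tr(\Sigma_\ell\nabla^2V)+\tfrac\alpha2|\nabla V|^2\le0.
\]
Here $\nabla$ refers to the variable $y$. The zero function is a barrier. We rely on two claims.

\medskip
\textbf{Claim 1.}
\begin{enumerate}
\item For each $u\in[-1,1]^\ell$ there is a barrier with $V(1,y)=\sum_t u_tf(y_t)$ and $V(0,0)=\alpha\ell/2$.
\item If $V$ is a barrier of length $\ell$, then $(s,y^1,\dots,y^m)\mapsto\sum_iV(s,y^i)$ is a barrier of length $m\ell$.
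\item If $V_1,\dots,V_m$ are barriers of length $\ell$, there is a barrier $V$ with
\[
\max_iV_i\le V\le\max_iV_i+\alpha^{-1}\|\Sigma_\ell\|\log m.
\]
\end{enumerate}

\textbf{Claim 2.} Every barrier of length $\ell$ satisfies $\E V(1,Y_0,\dots,Y_{\ell-1})\le V(0,0)$.

\medskip
Assuming these, put
\[
s_k=\sum_{0\le i<k}\frac{\|\Sigma_{L_i}\|}{L_i}\log(2L_{i+1}+1).
\]
We show by induction on $k$ that for every $a$ there is a barrier $V_{k,a}$ of length $L_k$ with
\[
V_{k,a}(1,y)\ge\max_{u\in\U_k(a)}\sum_tu_tf(y_t),\qquad V_{k,a}(0,0)\le L_k\Big(\frac\alpha2+\frac{s_k}\alpha\Big).
\]
The case $k=0$ is item 1. For the inductive step, apply item 3 to the zero function and the $2L_{k+1}$ barriers $V_{k,a'}$ with $a'\in[a,a+2L_{k+1})$. The resulting barrier has value at most $L_k(\alpha/2+s_{k+1}/\alpha)$ at the origin. Item 2 with $m=L_k$ then gives $V_{k+1,a}$.

By Claim 2, the left side in the Proposition is at most $\alpha/2+s_n/\alpha$. Taking the infimum over $\alpha$ gives the bound $\sqrt{2s_n}$.

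By Lemma \ref{lem:norm}, $\|\Sigma_{L_i}\|/L_i\le14\,\omega_\sigma(1/L_i)$. Moreover $\log(2L_{i+1}+1)\le4\log L_i$, and
\[
\omega_\sigma(1/L_i)\log L_i\le2\int_{1/L_i}^{1/\sqrt{L_i}}\omega_\sigma(r)\,\frac{dr}r.
\]
These intervals of integration do not overlap. Hence $2s_n\le224\int_0^{1/\sqrt L}\omega_\sigma(r)\,dr/r$, and the result follows.
\end{proof}

\begin{proof}[Proof of Claim 1]
Let $\kappa=\E Y_0^2$, so that $\E\cos(Y_0+\varphi)=e^{-\kappa/2}\cos\varphi$. For item 1 take
\[
V(s,y)=\sum_tu_t\Big(e^{-(1-s)\kappa/2}\cos(y_t+\varphi)-e^{-\kappa/2}\cos\varphi\Big)+\frac\alpha2(1-s)\ell.
\]
Its Hessian is diagonal, so $\partial_sV+\frac12\tr(\Sigma_\ell\nabla^2V)=-\alpha\ell/2$. Also $|\nabla V|^2\le\ell$. Thus $\mathcal LV\le0$.

In item 2 the Hessian is block diagonal. By stationarity, the diagonal blocks of $\Sigma_{m\ell}$ equal $\Sigma_\ell$. The squared norms of the gradients add, so $\mathcal L$ of the sum is the sum of the values of $\mathcal L$.

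For item 3 let $\beta=\alpha/\|\Sigma_\ell\|$ and $V=\beta^{-1}\log\sum_ie^{\beta V_i}$. This function satisfies the two stated bounds. Put $p_i=e^{\beta(V_i-V)}$, so that $\sum_ip_i=1$, and define the positive semidefinite matrix
\[
\Gamma=\sum_ip_i(\nabla V_i-\nabla V)(\nabla V_i-\nabla V)^{\top}.
\]
Differentiation gives $\partial_sV=\sum_ip_i\partial_sV_i$ and $\nabla V=\sum_ip_i\nabla V_i$, and then
\[
\nabla^2V=\sum_ip_i\nabla^2V_i+\beta\Gamma,\qquad|\nabla V|^2=\sum_ip_i|\nabla V_i|^2-\tr\Gamma.
\]
Therefore
\[
\mathcal LV=\sum_ip_i\mathcal LV_i+\tfrac12\big(\beta\tr(\Sigma_\ell\Gamma)-\alpha\tr\Gamma\big)\le0,
\]
because $\tr(\Sigma_\ell\Gamma)\le\|\Sigma_\ell\|\tr\Gamma$.
\end{proof}

\begin{proof}[Proof of Claim 2]
Write $Y=(Y_0,\dots,Y_{\ell-1})$. For $0<s<1$, Gaussian integration by parts gives
\[
\frac d{ds}\E V(s,\sqrt s\,Y)=\E\big[\partial_sV+\tfrac12\tr(\Sigma_\ell\nabla^2V)\big](s,\sqrt s\,Y)\le0.\qedhere
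\]
\end{proof}

\subsection{Disjointness from loosely Kronecker systems}

We now check that the families $\U_n$ capture all good matchings.

\begin{lem}\label{lem:blocks}
Let $n\ge1$, $N=L_n$ and $x,F\in\{\pm1\}^N$, and extend $F$ by zero to $\Z$. Some word $u\in\U_n(0)$ is obtained from $x$ by replacing at most $3LN\fb_N(x,F)$ letters by $0$.
\end{lem}

\begin{proof}
Take an optimal matching $\phi$, with $x_t=F(\phi(t))$ on $M$. Each of $M$ and $\phi(M)$ omits $d=N\fb_N(x,F)$ points of $[0,N)$.

A \textit{$k$-block} is an interval $[iL_k,(i+1)L_k)\subset[0,N)$. For a block $J$, let $J^*$ be the smallest interval containing $\phi(J\cap M)$. Disjoint blocks have disjoint intervals $J^*$, and $J^*\cap\phi(M)=\phi(J\cap M)$. Call a $0$-block \textit{bad} unless $J\subset M$ and $|J^*|=L$. Call a $k$-block with $k\ge1$ bad if $|J^*|>2L_k$. Let $u$ be obtained from $x$ by putting zeros on all bad blocks.

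If a $0$-block $J$ is bad, then $J$ contains a point outside $M$ or $J^*$ contains a point outside $\phi(M)$. So there are at most $2d$ such blocks. If a $k$-block $J$ with $k\ge1$ is bad, then $J^*$ contains more than $|J|$ points outside $\phi(M)$. The maximal blocks of this kind are disjoint, so their total length is at most $d$. Hence $u$ has at most $2Ld+d\le3Ld$ zeros.

We claim that if a $k$-block $J$ is not contained in a bad block, then $u|_J=0$ or $u|_J\in\U_k(\min J^*)$. This is clear for $k=0$. Let $J$ be such a $(k+1)$-block. If $J^*$ is empty, all its $0$-blocks are bad and $u|_J=0$. Otherwise each $k$-block $J'\subset J$ either is bad or satisfies the claim. If $u|_{J'}\ne0$, then
\[
\min J'^*\in J^*\subset[\min J^*,\min J^*+2L_{k+1}),
\]
which completes the induction.

The block $[0,N)$ is not bad, and all the numbers $\min J'^*$ lie in $[0,N)$. So the same step gives $u\in\U_n(0)$.
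\end{proof}

\begin{thm}\label{thm:disjoint}
If $\sigma$ is countably Dini, then $T_\sigma$ is disjoint from every loosely Kronecker system.
\end{thm}

\begin{proof}
Let $(\Omega,\nu,S)$ be loosely Kronecker and let $\lambda$ be a joining of $T_\sigma$ and $S$. Let $Y_0$ be an element of the Gaussian space corresponding to a nonzero bounded $p\in L^2(\sigma)$ supported in one of the sets $E_n$. The process $Y_t=Y_0\circ T_\sigma^t$ has the Dini spectral measure $\sigma'=|p|^2\sigma$. Take $f$ as in Proposition \ref{prop:main} and a measurable $g:\Omega\to\{\pm1\}$. We show that
\[
c:=\int f(Y_0)\,g\,d\lambda=0.
\]

Fix $L$ and $n\geq 1$, and put $N=L_n$. Let $\Pa$ be the partition defined by $g$, so that $z^\Pa_t=g(S^tz)$. By Fubini's theorem there is $F\in\{\pm1\}^N$ with
\[
\int\fb_N(z^\Pa,F)\,d\nu(z)\le\Phi_N(\Pa).
\]
Since $|f|\le2$, Lemma \ref{lem:blocks} gives the pointwise bound
\[
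\sum_{0\le t<N}f(Y_t)g(S^tz)\le\max_{u\in\U_n(0)}\sum_{0\le t<N}u_tf(Y_t)+6LN\fb_N(z^\Pa,F).
\]
Integrate it with respect to $\lambda$. By invariance of $\lambda$ and Proposition \ref{prop:main},
\[
c\le15\left(\int_0^{1/\sqrt L}\omega_{\sigma'}(r)\,\frac{dr}r\right)^{1/2}+6L\,\Phi_{L_n}(\Pa).
\]
Let $n\to\infty$, using (L1), and then $L\to\infty$. We get $c\le0$, and replacing $g$ by $-g$ gives $c=0$.

The variables $Y_0$ considered here are dense in the Gaussian space. Hence the functions $\cos(Y_0+\varphi)$ span a dense subspace of $L^2$ of the Gaussian system. Since $g$ is arbitrary, $\lambda$ is the product measure.
\end{proof}

\subsection{Loose-Bernoullicity and mixing}

\begin{cor}\label{cor:LB}
Suppose that $T_\sigma$ is ergodic and LB, and let $\sigma_s$ be the singular part of $\sigma$. Then no nonzero restriction of $\sigma_s$ to a symmetric Borel set is Dini. In particular, the lower local dimension of $\sigma_s$ vanishes $\sigma_s$-almost everywhere.
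\end{cor}

\begin{proof}
Such a restriction $\sigma'$ would define a nontrivial zero-entropy factor $T_{\sigma'}$ of $T_\sigma$. This factor is loosely Kronecker by (L2). By Theorem \ref{thm:disjoint} it would be disjoint from itself, which is impossible. The last assertion follows by applying (\ref{eq:En}) to $\sigma_s$.
\end{proof}

\begin{cor}\label{cor:mixing}
Let $\delta(n)=\sup_{|t|\ge n}|\widehat\sigma(t)|$. Assume one of the following:
\begin{enumerate}
\item The lower local dimension of $\sigma$ is positive $\sigma$-almost everywhere.
\item $\sum_k\delta(2^{2^k})<\infty$. This holds if $\widehat\sigma(n)=O((\log\log n)^{-1-\epsilon})$ for some $\epsilon>0$.
\end{enumerate}
Then $T_\sigma$ is disjoint from every loosely Kronecker system. Moreover, $T_\sigma$ is LB if and only if it is Bernoulli, and this happens if and only if $\sigma$ is absolutely continuous.
\end{cor}

\begin{proof}
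The measure $\sigma$ is countably Dini, by (\ref{eq:En}) in the first case and by Lemma \ref{lem:mixing} in the second. So Theorem \ref{thm:disjoint} applies. If $T_\sigma$ is LB, Corollary \ref{cor:LB} forces $\sigma_s=0$. The remaining implications were recalled in Section \ref{sec:prelim}.
\end{proof}

\noindent\textbf{Remark.} Corollary \ref{cor:LB} also restricts the spectra of arbitrary LB systems. Let $K\subset\T$ be a Kronecker set, that is, a closed set on which every continuous unimodular function is a uniform limit of characters. Such a set has zero Lebesgue measure. By the Foia\c{s}--Str\u{a}til\u{a} theorem \cite{FS}, a real function in an ergodic system whose spectral measure is nonatomic and carried by $K\cup(-K)$ generates a Gaussian process. Hence \textit{no} Dini measure carried by $K\cup(-K)$ is the spectral measure of a real function in an LB system. This turns the example of \cite{dlR98a} into a general criterion.

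\section{Loosely Bernoulli Gaussian systems beyond the Dini condition}\label{sec:construction}

A \textit{gauge of logarithmic type} is a continuous, strictly increasing function $h:[0,1]\to[0,\infty)$ such that $h(0)=0$ and $h(r)\le C_h\,h(r^2)$ for some constant $C_h$ and all $r$. The functions displayed in the Introduction agree near $0$ with such gauges.

\begin{thm}\label{thm:existence}
Let $h$ be a gauge of logarithmic type. A loosely Kronecker Gaussian system $T_\sigma$ with $\omega_\sigma=O(h)$ exists if and only if
\begin{equation}\label{eq:diverge}
\int_0^1h(r)\,\frac{dr}r=\infty.
\end{equation}
\end{thm}

Necessity follows from Theorem \ref{thm:disjoint}. From now on we assume (\ref{eq:diverge}).

The measure will be defined by a tree of nested intervals. At each level, a small group of \textit{active} intervals is displaced so that suitable time shifts rotate their Gaussian coefficients independently and fix all the others. Starting from two independent copies of the process, we use these shifts to align the active coefficients, one level at a time. Each step reduces the error only on the active group. By (\ref{eq:diverge}) the masses of the groups are not summable, so every branch of the tree can be treated many times.

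The gain at one step is given by the following lemma, proved in the Appendix. Complex Gaussian variables are always centred and rotation invariant.

\begin{lem}\label{lem:gain}
For every $\epsilon>0$ there are $\gamma\in(0,1)$ and $A_0$ with the following property. Let $A\ge A_0$, and let $\theta_1,\dots,\theta_A$ be rationals whose differences $\theta_i-\theta_j$, $i\ne j$, are nonzero and pairwise distinct modulo $1$. Let $y,y'$ be random vectors in $\C^A$ such that:
\begin{enumerate}
\item Each of them has independent complex Gaussian coordinates of variance $1/A$.
\item Their joint law is invariant under $(y_i,y'_i)_i\mapsto(e(\theta_i)y_i,e(\theta_i)y'_i)_i$.
\end{enumerate}
Then $Z=\sum_iy_i$ and $Z'=\sum_iy'_i$ satisfy
\[
\E(|Z|-|Z'|)^2\le(1-\gamma)\,\E|Z-Z'|^2+\gamma\epsilon.
\]
\end{lem}

\subsection{Construction}

\subsubsection{Parameters}

For $j\ge1$, let $\gamma_j$ and $A_0$ be given by Lemma \ref{lem:gain} with $\epsilon=1/j$. Choose integers $A^{(j)}\ge\max\{A_0,C_h,2\}$, $b^{(j)}\ge2$ and $p_j\geq 1$ such that
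\begin{equation}\label{eq:constants}
(\pi/b^{(j)})^2\le\gamma_j/j,\qquad(1-\gamma_j)^{p_j}\le1/j.
\end{equation}
We will choose $0=m_0<m_1<\cdots$ and set $(A_k,b_k)=(A^{(j)},b^{(j)})$ for $m_{j-1}<k\le m_j$. Put $w_0=1$, and for $k\ge1$ define $w_k$, $\ell_k$ and $K_k$ by
\[
w_k=\frac{w_{k-1}}{A_k},\qquad h(e^{-\ell_k})=h(e^{-1})\,w_{k-1},\qquad K_k=\min\left\{\frac1{w_k},\Big\lfloor\frac{\ell_k}{4\log b_k}\Big\rfloor\right\}.
\]
Then $\ell_1=1$. Since $A_k\ge C_h$, we have $\ell_{k+1}\ge2\ell_k$.

Suppose that $(A_k,b_k)=(A,b)$ for all large $k$. For such $k$,
\[
\int_{\ell_k}^{\ell_{k+1}}h(e^{-\ell})\,d\ell\le h(e^{-1})A^2\,\ell_{k+1}w_{k+1}.
\]
By (\ref{eq:diverge}) we get $\sum_k\ell_kw_k=\infty$. As $\sum_kw_k<\infty$, it follows that $\sum_kK_kw_k=\infty$. We can therefore choose $m_1,m_2,\dots$ successively so that
\begin{equation}\label{eq:epochs}
\sum_{m_{j-1}<k<m_j}K_kw_k\ge p_j,\qquad m_j\ge A^{(j+1)}.
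\end{equation}
The second condition gives $A_k=O(k)$. Finally, let $Q_0=1$, and set
\[
q_k=2^{A_k+2k+2}\,Q_{k-1},\qquad Q_k=q_k\,b_k^{K_k}\qquad(k\ge1).
\]
Then $\log Q_k\le O(k^2)+\frac14\sum_{i\le k}\ell_i\le O(k^2)+\ell_k/2$. Since $\ell_k\ge2^{k-1}$,
\begin{equation}\label{eq:Q}
2Q_k\le e^{\ell_k}\qquad\text{for all large }k.
\end{equation}

\subsubsection{The tree of frequencies}

The \textit{nodes of level $k$} are the $1/w_k$ intervals $[iw_k,(i+1)w_k)$ of $\R/\Z$. We denote their set by $\mathcal V_k$. Each node of level $k-1$ contains $A_k$ nodes of level $k$, its \textit{children}.

Let $t_k=\sum_{1\le i\le k}K_iw_i$. The $K_k$ nodes of level $k$ contained in $[t_{k-1},t_k)$ modulo $1$ are called \textit{active}. These arcs wind around the circle one after another. Thus (\ref{eq:epochs}) implies:
\begin{equation}\label{eq:cover}
\begin{gathered}
\text{every node of level $m_j$ has at least $p_j$ active ancestors}\\
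\text{at levels strictly between $m_{j-1}$ and $m_j$.}
\end{gathered}
\end{equation}

Give the root the frequency $0$. If $c\in\mathcal V_k$ is the $i$-th child of $v$, where $1\le i\le A_k$, set
\[
\theta_c=\theta_v+\frac{2^i+\beta_c}{q_k},\qquad\beta_c=\begin{cases}b_k^{-l}&\text{if $c$ is the $l$-th active node of level $k$,}\\0&\text{if $c$ is not active,}\end{cases}
\]
where $1\le l\le K_k$. Inductively, $\theta_c\in Q_k^{-1}\Z$.

The numbers $2^i-2^{i'}$, $i\ne i'$, are distinct nonzero even integers, and $0\le\beta_c\le1/2$. Hence the frequencies of the children of any node satisfy the hypothesis of Lemma \ref{lem:gain}.

For $v\in\mathcal V_k$ let
\[
C_v=[\theta_v,\ \theta_v+4^{-k-1}/Q_k].
\]
If $c$ is a child of $v$, then $0<\theta_c-\theta_v\le|C_v|/2$ and $|C_c|\le|C_v|/4$, so $C_c\subset C_v$. By induction the frequencies of level $k$ are distinct and lie in $[0,1/4]$. The intervals $C_v$ of level $k$ are therefore at mutual distance at least $3/(4Q_k)$.

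Let $\varrho$ be the probability measure that gives mass $w_k$ to each $C_v$ with $v\in\mathcal V_k$. Let $\sigma$ be the average of $\varrho$ and its reflection.

\begin{lem}\label{lem:measure}
The measure $\sigma$ is nonatomic and singular, and $\omega_\sigma=O(h)$.
\end{lem}

\begin{proof}
There are at most $Q_k$ intervals of level $k$, so their total length is at most $4^{-k-1}$. Thus $\varrho$ is singular.

Let $1/(2Q_k)<r\le1/(2Q_{k-1})$. An arc of length $r$ meets at most one interval of level $k-1$. For large $k$, (\ref{eq:Q}) gives
\[
\omega_\sigma(r)\le\omega_\varrho(r)\le w_{k-1}=\frac{h(e^{-\ell_k})}{h(e^{-1})}\le\frac{h(r)}{h(e^{-1})}.
\]
This proves the bound and excludes atoms.
\end{proof}

\subsection{Passing to a lower level}

For $z\in\C^{\mathcal V_k}$ define
\[
(P_kz)_t=\sum_{v\in\mathcal V_k}z_v\,e(t\theta_v),\qquad(R_kz)_v=e(\theta_v)z_v.
\]
Then $R_k^{Q_k}$ is the identity and $P_kR_k^az=(P_kz)^{(a)}$. Let $\Pi:\C^{\mathcal V_k}\to\C^{\mathcal V_{k-1}}$ be the map that sums the coordinates over the children of each node. Put
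\[
N_k=2^kQ_k,\qquad d_k(z,z')=D_{N_k}(P_kz,P_kz').
\]
Note that $N_{k-1}$ divides $N_k$ and that
\begin{equation}\label{eq:drift}
N_k|C_v|=2^{-k-2}\qquad(v\in\mathcal V_k).
\end{equation}

Let $\mu_k$ be the law of a vector in $\C^{\mathcal V_k}$ with independent complex Gaussian coordinates of variance $w_k$. It is invariant under $R_k$, and $\Pi$ sends it to $\mu_{k-1}$. A \textit{coupling of level $k$} is a pair of random vectors, each with law $\mu_k$.

The next proposition says that at every level we may shift one of the two processes, by an amount depending on both, at a summable cost.

\begin{prop}\label{prop:step}
Let $(z,z')$ be a coupling of level $k\ge1$, and let $\tau\in[0,Q_k)$ be an integer depending measurably on $(z,z')$. Let $s$ be uniform on $[0,Q_k)$ and independent of $(z,z')$. Put
\[
y=R_k^sz,\qquad y'=R_k^{s+\tau}z'.
\]
Then $(y,y')$ is a coupling of level $k$ whose law is invariant under $R_k\times R_k$, and
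\[
\E\,d_k(z,z')\le\E\,d_{k-1}(\Pi y,\Pi y')+9\cdot2^{-k}.
\]
\end{prop}

\begin{proof}
Given $(z,z')$, both $s$ and $s+\tau$ are uniform modulo $Q_k$. So $y$ and $y'$ have law $\mu_k$. Replacing $s$ by $s+1$ modulo $Q_k$ shows the invariance.

By (D3), $d_k(z,z')\le d_k(y,y')+2^{1-k}$. By (D2) and the invariance,
\[
\E\,d_k(y,y')\le\E\,D_{N_{k-1}}(P_ky,P_ky').
\]
Let $v(c)$ denote the parent of $c$. For $0\le t<N_{k-1}$,
\[
(P_ky)_t-(P_{k-1}\Pi y)_t=\sum_{c\in\mathcal V_k}y_c\big(e(t\theta_c)-e(t\theta_{v(c)})\big).
\]
The $y_c$ are independent and have total variance $1$. By (\ref{eq:drift}), this sum has $L^2$ norm at most $\pi2^{-k}$. The same holds for $y'$. Now use (D1) and $2+2\pi<9$.
\end{proof}

\begin{lem}\label{lem:align}
For $k\ge1$ and $z,z'\in\C^{\mathcal V_k}$ there is an integer $\tau\in[0,Q_k)$, depending measurably on $(z,z')$, such that $z''=R_k^\tau z'$ satisfies $z''_v=z'_v$ if $v$ is not active, and
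\[
|z_v-z''_v|^2\le(|z_v|-|z'_v|)^2+(\pi/b_k)^2|z_v||z'_v|\qquad\text{if $v$ is active.}
\]
\end{lem}

\begin{proof}
Write $b=b_k$ and take $\tau=q_k\sum_{i=1}^{K_k}a_ib^{i-1}$ with digits $0\le a_i<b$. If $v$ is not active, then $\tau\theta_v\in\Z$. If $v$ is the $l$-th active node, then
\[
\tau\theta_v\equiv\frac{a_l}b+\sum_{i<l}a_ib^{i-1-l}\pmod1.
\]
So we can choose $a_1,a_2,\dots$ in turn, each as small as possible, to make the angle $\vartheta$ between $z_v$ and $z''_v$ at most $\pi/b$. It remains to note that
\[
|z_v-z''_v|^2=(|z_v|-|z'_v|)^2+2|z_v||z'_v|(1-\cos\vartheta).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:existence}}

We iterate the previous step between two consecutive levels $m_{j-1}$ and $m_j$.

\begin{prop}\label{prop:epoch}
Let $m=m_{j-1}$ and $n=m_j$. If $z,z'$ are independent with law $\mu_n$, then
\[
\E\,d_n(z,z')\le\frac2{\sqrt j}+9\cdot2^{-m}.
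\]
\end{prop}

\begin{proof}
Starting with $(z,z')$, apply Proposition \ref{prop:step} at the levels $k=n,n-1,\dots,m+1$, each time to the coupling $(\Pi y,\Pi y')$ produced by the previous step. Use $\tau=0$ at level $n$, and the shift of Lemma \ref{lem:align} at the other levels. We obtain couplings $(z^k,z'^k)$ of level $k$ for $m\le k\le n$, with
\begin{equation}\label{eq:telescope}
\E\,d_n(z,z')\le\E\,d_m(z^m,z'^m)+9\cdot2^{-m}.
\end{equation}
For $v\in\mathcal V_k$, denote the errors before and after the shift by
\[
\Delta_v=\E|z^k_v-z'^k_v|^2,\qquad\widetilde\Delta_v=\E|z^k_v-(R_k^\tau z'^k)_v|^2,
\]
the second being defined for $k>m$.

Siblings have distinct frequencies. Averaging over $s$ and using Parseval's identity, we get
\begin{equation}\label{eq:add}
\Delta_v=\sum_{c\text{ child of }v}\widetilde\Delta_c\qquad(v\in\mathcal V_k,\ m\le k<n).
\end{equation}
At level $n$ we have $\widetilde\Delta_v=2w_n$.

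Now let $m<k<n$. If $v\in\mathcal V_k$ is not active, then $\widetilde\Delta_v=\Delta_v$. Suppose that $v$ is active, and let $(y,y')$ be the invariant coupling built at level $k+1$. The coordinates of $w_k^{-1/2}y$ and $w_k^{-1/2}y'$ indexed by the $A^{(j)}$ children of $v$ satisfy the hypotheses of Lemma \ref{lem:gain}. Their sums are $w_k^{-1/2}z^k_v$ and $w_k^{-1/2}z'^k_v$. Combining that lemma with Lemma \ref{lem:align}, the bound $\E|z^k_v||z'^k_v|\le w_k$ and (\ref{eq:constants}), we find
\[
\widetilde\Delta_v\le(1-\gamma_j)\Delta_v+2\gamma_jw_k/j.
\]
Equivalently,
\begin{equation}\label{eq:contract}
\widetilde\Delta_v-\frac{2w_k}j\le(1-\gamma_j)\Big(\Delta_v-\frac{2w_k}j\Big).
\end{equation}

For $c\in\mathcal V_n$, let $a(c)$ be the number of its active ancestors at levels strictly between $m$ and $n$. The weights $w_k$ add over children, like the errors in (\ref{eq:add}). Descending induction with (\ref{eq:add}) and (\ref{eq:contract}) therefore gives
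\[
\sum_{v\in\mathcal V_m}\Delta_v-\frac2j\le\sum_{c\in\mathcal V_n}2w_n(1-\gamma_j)^{a(c)}\le\frac2j,
\]
where the last inequality uses (\ref{eq:cover}) and (\ref{eq:constants}).

Finally, $N_m$ is a multiple of $Q_m$ and the frequencies of level $m$ are distinct. By (D1), the Cauchy--Schwarz inequality and Parseval's identity,
\[
\E\,d_m(z^m,z'^m)\le\Big(\sum_{v\in\mathcal V_m}\Delta_v\Big)^{1/2}\le\frac2{\sqrt j}.
\]
Together with (\ref{eq:telescope}) this proves the Proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
By Lemma \ref{lem:measure}, $T_\sigma$ is ergodic of zero entropy and $\omega_\sigma=O(h)$. It remains to show that it is LB.

Let $W$ be a complex Gaussian noise on $\T$ with $\E|W(B)|^2=\varrho(B)$, and put $Z_t=\int e(t\theta)\,dW(\theta)$. The process $X_t=\sqrt2\,\re Z_t$ has spectral measure $\sigma$. Let $Z'$ be an independent copy of $Z$.

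Take $n=m_j$. The vector $z=(W(C_v))_{v\in\mathcal V_n}$ has law $\mu_n$. By (\ref{eq:drift}),
\[
\|Z_t-(P_nz)_t\|_{L^2}\le2\cdot2^{-n}\qquad(0\le t<N_n),
\]
and the same holds for $Z'$. By (D1) and Proposition \ref{prop:epoch},
\[
\E\,D_{N_{m_j}}(Z,Z')\le\frac2{\sqrt j}+9\cdot2^{-m_{j-1}}+4\cdot2^{-m_j}\longrightarrow0.
\]

Let $\Pa$ be the partition given by the position of $X_0$ in a finite partition of $\R$ into intervals. For $0<\eta<1$, let $B_\eta$ be the $2\eta$-neighbourhood of the endpoints of these intervals. In a matching, a pair with $|Z_t-Z'_{\phi(t)}|<\eta$ and $X_t\notin B_\eta$ carries equal $\Pa$-symbols. Hence
\[
\Phi_N(\Pa)\le\eta^{-1}\,\E\,D_N(Z,Z')+\mathbb P(X_0\in B_\eta).
\]
Let $N=N_{m_j}$ tend to infinity, and then let $\eta\to0$. We get $\inf_N\Phi_N(\Pa)=0$, so $\Phi_N(\Pa)\to0$. A refining sequence of such partitions generates under $T_\sigma$. By (L1), $T_\sigma$ is LB.
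\end{proof}

\noindent\textbf{Remark.} These examples are not mixing, since $\widehat\sigma(Q_k)\to1$. The shifts of Lemma \ref{lem:align} have to fix every coefficient that is not active, and this is the source of the rigidity. We do not know whether the rate in Corollary \ref{cor:mixing} can be removed altogether.

\section{Appendix}

The first lemma is Gallagher's form of the large sieve \cite{Gal}.

\begin{lem}\label{lem:norm}
For every $\ell\ge1$ we have $\|\Sigma_\ell\|\le14\,\ell\,\omega_\sigma(1/\ell)$.
\end{lem}

\begin{proof}
For $c\in\R^\ell$ let $p(\theta)=\sum_{0\le t<\ell}c_te(t\theta)$, so that $\langle\Sigma_\ell c,c\rangle=\int|p|^2d\sigma$. On an arc $I$ of length $1/\ell$,
\[
\sup_I|p|^2\le\ell\int_I|p|^2\,d\theta+2\int_I|pp'|\,d\theta.
\]
Sum over a partition of $\T$ into $\ell$ such arcs. Since $\|p\|_2=|c|$ and $\|p'\|_2\le2\pi\ell|c|$, we obtain $\int|p|^2d\sigma\le(1+4\pi)\,\ell\,\omega_\sigma(1/\ell)\,|c|^2$.
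\end{proof}

The second is a quantitative form of the classical argument, based on Dirichlet's box principle, that a measure with $\widehat\sigma(n)\to0$ cannot concentrate on few short arcs.

\begin{lem}\label{lem:mixing}
Let $\delta(n)=\sup_{|t|\ge n}|\widehat\sigma(t)|$. If $\sum_k\delta(2^{2^k})<\infty$, then $\sigma$ is countably Dini.
\end{lem}

\begin{proof}
We may assume $\sigma(\T)=1$. For $k\ge3$ put $\ell=2^{2^k}$ and $m=2^{k-3}$, so that $16^m=\sqrt\ell$. Divide $\T$ into $\ell$ equal half-open arcs. Let $H_k$ be the union of $m$ arcs of largest mass, and choose points $\theta_1,\dots,\theta_m$, one in each of them.

Divide $\T^m$ into $16^m$ cubes of side $1/16$. There is a set $B\subset[0,\ell/16)$ of at least $\sqrt\ell/16$ integers $\tau$ for which the points $(\tau\theta_1,\dots,\tau\theta_m)$ lie in the same cube. For $\tau,\tau'\in B$ and $\theta\in H_k$, the number $(\tau-\tau')\theta$ is within $1/8$ of an integer, so $\re e((\tau-\tau')\theta)>1/2$. Therefore
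\[
\frac{\sigma(H_k)}2\le\int\Big|\frac1{|B|}\sum_{\tau\in B}e(\tau\theta)\Big|^2d\sigma=\frac1{|B|^2}\sum_{\tau,\tau'\in B}\widehat\sigma(\tau-\tau')\le\delta(\ell^{1/4})+\frac{2\ell^{1/4}}{|B|}.
\]
Thus $\sigma(H_k)\le\eta_k:=2\delta(2^{2^{k-2}})+64\cdot2^{-2^{k-2}}$, and $\sum_k\eta_k<\infty$. Every arc of the division outside $H_k$ has mass at most $\eta_k/m$.

For $n\geq 3$ let $E_n$ be the complement of $\bigcup_{k\ge n}(H_k\cup(-H_k))$. These sets are symmetric and increasing, and $\sigma(E_n)\to1$. For $k\ge n$, the modulus $\omega$ of $\sigma|_{E_n}$ satisfies $\omega(2^{-2^k})\le2^{4-k}\eta_k$. Hence
\[
\int_{2^{-2^{k+1}}}^{2^{-2^k}}\omega(r)\,\frac{dr}r\le16\,\eta_k,
\]
and $\sigma|_{E_n}$ is Dini.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gain}]
Let $\xi=Z\overline{Z'}$ and $G=\E(|\xi|-\re\xi)\ge0$. Then
\[
\E(|Z|-|Z'|)^2=\E|Z-Z'|^2-2G.
\]
If $\E|Z-Z'|^2<\epsilon$, the conclusion holds for every $\gamma\in(0,1)$. Since $\E|Z-Z'|^2\le4$, it also holds whenever $G\ge2\gamma$. So if the lemma fails, there is a sequence of examples with
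\[
A\to\infty,\qquad G\to0,\qquad\E|Z-Z'|^2\ge\epsilon.
\]

The variables $Z$ and $Z'$ are standard complex Gaussians, so the moments of $\xi$ are bounded along the sequence. We have $(\im\xi)^2\le2|\xi|(|\xi|-\re\xi)$. By the Cauchy--Schwarz inequality,
\[
\E(\im\xi)^2\le2\,(2\E|\xi|^3)^{1/2}G^{1/2}\longrightarrow0.
\]

By invariance, for every integer $s$ the variable
\[
\xi_s=\sum_{i,j}y_i\overline{y'_j}\;e\big(s(\theta_i-\theta_j)\big)
\]
has the same law as $\xi$. The mean of $\re\xi_s$ over a period is $\rho=\re\sum_iy_i\overline{y'_i}$. Writing $x^-=\max\{-x,0\}$, we deduce
\begin{equation}\label{eq:rho}
\E\rho=1-\tfrac12\E|Z-Z'|^2,\qquad\E\rho^-\le\E(\re\xi)^-\le G.
\end{equation}

For $i\ne j$, the Fourier coefficient of $s\mapsto\xi_s-\overline{\xi_s}$ at the frequency $\theta_i-\theta_j$ is $c_{ij}=y_i\overline{y'_j}-y'_i\overline{y_j}$. Defining $c_{ii}$ by the same formula, we have
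\[
\sum_{i,j}|c_{ij}|^2=2|y|^2|y'|^2-2\re\Big[\Big(\sum_iy_i\overline{y'_i}\Big)^2\Big]\ge2\big(|y|^2|y'|^2-\rho^2\big),
\]
while $\sum_i\E|c_{ii}|^2\le4\sum_i\E|y_i|^2|y'_i|^2\le8/A$. Parseval's identity now gives
\[
0\le2\,\E\big(|y|^2|y'|^2-\rho^2\big)\le4\,\E(\im\xi)^2+\frac8A\longrightarrow0.
\]
By the law of large numbers, $|y|$ and $|y'|$ tend to $1$ in probability. Hence so does $|\rho|$, and the second part of (\ref{eq:rho}) shows that $\rho\to1$ in probability. As $\E\rho^2\le\E|y|^4\le2$, we get $\E\rho\to1$. By the first part of (\ref{eq:rho}), $\E|Z-Z'|^2\to0$, which is a contradiction.
\end{proof}

\end{document}
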